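\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{An elementary proof of the gap property of $L_\pm$ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be the ground state of the cubic Schr\"odinger equation in $\R^3$.
We give a short proof, which can be checked by hand, that
$L_+=-\Delta+1-3Q^2$ and $L_-=-\Delta+1-Q^2$ have no eigenvalue in $(0,1]$
and no resonance at $1$. The earlier proofs, by Costin, Huang and Schlag for
radial functions and by Li and Yang in general, rest on a computer-verified
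approximation of $Q$. We use instead the bound
$Q(r)<100k\,(k^2r^2+2)^{-1}(k^2r^2+27)^{-1}$, valid for some $k>0$ whose value
is never needed. It follows from a maximum principle for $-rQ'/Q$. Sturm
comparison with one explicit function then settles the radial case, and a second
function settles the nonradial case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The nonlinear context}

The focusing cubic Schr\"odinger equation
\[
i\partial_t\Psi+\Delta\Psi+|\Psi|^2\Psi=0,\qquad (t,x)\in\R^{1+3},
\]
has the standing wave $e^{it}Q$. Here $Q$ is the \emph{ground state}, the
positive radial decaying solution of $-\Delta Q+Q=Q^3$; see Berestycki and
Lions~\cite{BL} for existence and Coffman~\cite{Coff} for uniqueness.
Linearization at this wave produces the operators
\[
L_+=-\Delta+1-3Q^2,\qquad L_-=-\Delta+1-Q^2,
\]
with essential spectrum $[1,\infty)$. They are said to have the \emph{gap
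property} if they have no eigenvalue in $(0,1]$ and $1$ is not a resonance. This
is a spectral input in the work of Schlag~\cite{S} and Beceanu~\cite{Bec} on
scattering to the ground state, and in the theory of Nakanishi and
Schlag~\cite{NS}, which also covers the Klein--Gordon equation.

Demanet and Schlag~\cite{DS} confirmed the gap property numerically. They also
found that it is lost when the exponent $3$ is lowered to about $2.83$, so a
proof must be fairly sharp. Costin, Huang and Schlag~\cite{CHS} proved it for
radial functions. They built a piecewise explicit approximation of $Q$ with error
at most $7\cdot10^{-5}$, approximated the solutions of $L_\pm\psi=\la\psi$ for
all $\la\in[0,1]$, and bounded a Wronskian from below by exact computer algebra.
Li and Yang~\cite{LY} removed the radial assumption and replaced the Wronskian
calculation by Sturm comparison. Their argument takes the approximate ground state
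from~\cite{CHS} and makes further rigorous computations with it. More recently,
Kim~\cite{Kim} excluded non-threshold embedded eigenvalues of the matrix
linearization analytically; that result does not concern the gap or the threshold.

Here we prove the theorem of \cite{CHS}, together with its extension
in~\cite{LY}, without a computer and without using any result of either paper.

\subsection{The main equations}

As a function of $r=|x|$, the ground state solves
\begin{equation}\label{Q}
Q''+\frac2rQ'-Q+Q^3=0,\qquad Q'(0)=0 .
\end{equation}
The only facts we take from the literature are that $Q$ is a smooth positive
radial function on $\R^3$ and that it decays exponentially together with its
derivatives~\cite{BL}. The equation gives
\begin{equation}\label{exact}
L_-Q=0,\qquad L_+Q=-2Q^3,\qquad L_+\partial_jQ=0 .
\end{equation}
We study the problem
\begin{equation}\label{ev}
L_\pm\psi=\la\psi,\qquad 0\le\la\le1,\qquad (1+|x|)^{-1}\psi\in L^2(\R^3).
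\end{equation}
The last condition admits all eigenfunctions. It also admits all threshold
resonances, whether these are defined by $\psi=O(|x|^{-1})$ or by
$(1+|x|)^{-\sigma}\psi\in L^2$ for every $\sigma>\frac12$.
Theorems~\ref{T+} and~\ref{T-} say that \eqref{ev} has only the solutions visible
in~\eqref{exact}. In particular, on radial functions $L_+$ has no eigenvalue or
resonance in $[0,1]$, and $L_-$ has none in $(0,1]$.

\subsection{Technical approach}

By \eqref{exact}, it is enough to show that the radial parts of solutions of
\eqref{ev} do not change sign. Sturm comparison reduces this to a statement about
$-\Delta-3Q^2$. That statement needs only an \emph{upper} bound for $Q$, and only
\emph{up to the scaling} $Q\mapsto kQ(k\,\cdot)$. So there is no need to locate
$Q(0)$.

We obtain the bound from $Y=-rQ'/Q$, which solves
\[
Y''=2Y\Big(\frac{(Y-1)^2}{r^2}-1\Big).
\]
For any other decreasing profile, the corresponding function solves the same
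equation with the last $1$ replaced by a function $m(r)$, which we call the local
frequency. The main point is that \emph{if $m$ is decreasing}, a sliding argument
bounds $Q$ by a rescaled copy of the profile. Section~\ref{S2} gives a rational
profile with decreasing $m$, and Section~\ref{S3} carries out the sliding.
Sections~\ref{S4} and~\ref{S5} treat $L_+$ and $L_-$. The arithmetic involves
only integer polynomials of degree at most four, and it is written out in the
appendix.

Several ingredients are borrowed. That $1/Q$ is well suited to polynomial
approximation was observed in~\cite{CHS}. The reduction to $\la=1$ by Sturm
comparison, and the use of the centrifugal term for high angular momenta, appear
in~\cite{LY}. The monotonicity of $Y$, which we reprove, is familiar from
Kwong's uniqueness proof~\cite{Kw}. Sliding is a standard device~\cite{BN}, used
here with dilations. To our knowledge, the comparison through the local frequency,
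the resulting bound on $Q$, and the radial test function are new.

\section{The comparison profile}\label{S2}

\subsection{The local frequency}

Let $p$ be smooth, even and positive, with $p'>0$ for $r>0$. We think of $1/p$ as
a candidate for the soliton. For $r>0$ put
\[
y=\frac{rp'}{p},\qquad
N=-p^3\Delta\frac1p=p\Big(p''+\frac2rp'\Big)-2p'^2,\qquad
m=-\frac{N'}{(p^2)'} .
\]
We call $m$ the \emph{local frequency} of $p$. For $p=1/Q$, equation \eqref{Q}
gives $N=1-p^2$, so that $m\equiv1$.

\begin{lem}\label{Lode}
One has
\begin{equation}\label{ode}
y''=2y\Big(\frac{(y-1)^2}{r^2}-m\Big).
\end{equation}
\end{lem}

\begin{proof}
Substituting $p'=yp/r$ gives $N/p^2=y'/r+(y-y^2)/r^2$. Hence
\[
-\frac{2my}{r}=\frac{N'}{p^2}
=\Big(\frac N{p^2}\Big)'+\frac{2y}{r}\,\frac N{p^2}
=\frac{y''}{r}-\frac{2y(y-1)^2}{r^3}.\qedhere
\]
\end{proof}

\subsection{A profile with decreasing local frequency}

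From now on $t=r^2$.

\begin{defn}
Let $p(r)=(t+2)(t+27)$, let $m(r)$ be its local frequency, and set
\[
Z(r)=\frac{rp'}{p}=\frac{2t}{t+2}+\frac{2t}{t+27}.
\]
\end{defn}

The function $Z$ is an increasing bijection from $[0,\infty)$ to $[0,4)$, and
$Z=\frac{29}{27}r^2+O(r^4)$ at the origin.

\begin{lem}\label{Lm}
The function $m$ is positive and decreasing on $[0,\infty)$, and $m(0)<\frac15$.
\end{lem}

\begin{proof}
Here $N=9396-602t-174t^2-12t^3$, and therefore (see \S\ref{A1})
\begin{equation}\label{m}
m=\frac{18t^2+174t+301}{2t^3+87t^2+949t+1566}.
\end{equation}
Thus $m>0$ and $m(0)<\frac15$. The numerator of $dm/dt$ is
\begin{equation}\label{dm}
138t(t+29)-13165-696t^3-36t^4 .
\end{equation}
The first term is less than $13165$ for $t\le\frac52$, and less than $696t^3$ for
$t\ge\frac52$. In both cases it suffices to check this at $t=\frac52$. So
\eqref{dm} is negative.
\end{proof}

\section{The exact soliton}\label{S3}

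The aim of this section is the following bound.

\begin{prop}\label{PQ}
There is $k>0$ such that
\[
Q(r)<\frac{100k}{p(kr)}=\frac{100k}{(k^2r^2+2)(k^2r^2+27)}\qquad\forall\,r\ge0 .
\]
\end{prop}

\subsection{The logarithmic derivative of $Q$}

The energy $\frac12Q'^2-\frac12Q^2+\frac14Q^4$ has derivative $-2Q'^2/r$ and
tends to $0$, so it is nonnegative. At any critical point of $Q$, including
$r=0$, we thus have $Q^2\ge2$, and then $Q''<0$ by \eqref{Q}. It follows that
$Q'<0$ for $r>0$. Hence $Y=-rQ'/Q$ is smooth and even, is positive for $r>0$, and
solves \eqref{ode} with $1$ in place of $m$. Since $3Q''(0)=Q(0)-Q(0)^3$,
\begin{equation}\label{c}
Y=cr^2+O(r^4),\qquad c=\tfrac13\big(Q(0)^2-1\big)>0 .
\end{equation}

\begin{lem}\label{LY}
The function $Y$ is strictly increasing and unbounded on $[0,\infty)$.
\end{lem}

\begin{proof}
Let $w=rQ$. Then $w''-w=-Q^2w<0$ and $w'/w=(1-Y)/r$, so \eqref{ode} becomes
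\[
Y''=2Yw^{-2}(w'+w)(w'-w).
\]
Both $e^{-r}(w'+w)$ and $e^{r}(w'-w)$ are strictly decreasing. The first tends to
$0$, so it is positive. The second starts at $Q(0)>0$ and cannot stay positive,
because $w$ decays. Thus for some $\rho>0$ we have $Y''>0$ on $(0,\rho)$ and
$Y''<0$ on $(\rho,\infty)$. As $Y'(0)=0$, we get $Y'>0$ on $(0,\rho]$. If $Y'$
vanished beyond $\rho$, strict concavity would force $Y\to-\infty$. So $Y'>0$ for
all $r>0$. Finally, $Y\le C$ would give $Q(r)\ge Q(1)r^{-C}$ for $r\ge1$,
contrary to exponential decay.
\end{proof}

\subsection{Sliding the profile}

Let $R$ be the point where $Y(R)=4$. For $0<r<R$ define $K(r)>0$ by
\[
Y(r)=Z\big(rK(r)\big).
\]
Then $K$ is continuous and tends to $\infty$ as $r\to R$. By \eqref{c} it extends
continuously to $r=0$, with
\begin{equation}\label{k}
K(0)=k,\qquad \tfrac{29}{27}k^2=c .
\end{equation}
On $[0,R)$ set $F(r)=K(r)^2\,m\big(rK(r)\big)$. In the next lemma the endpoint
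$0$ is allowed as a local extremum.

\begin{lem}\label{LF}
One has $F\ge1$ at every local minimum of $K$, and $F\le1$ at every local maximum.
\end{lem}

\begin{proof}
Let $r_0$ be a local extremum, $\kappa=K(r_0)$, and $Z_\kappa(r)=Z(\kappa r)$.
Then $Z_\kappa$ solves \eqref{ode} with $\kappa^2m(\kappa r)$ in place of $m$.
Since $Z$ is increasing, $\delta=Y-Z_\kappa$ has the sign of $K-\kappa$ on
$(0,R)$. So near $r_0$ we have $\delta\ge0$ in the case of a minimum and
$\delta\le0$ in the case of a maximum.

If $r_0>0$, then $\delta(r_0)=0$, and subtracting the two equations gives
\[
\delta''(r_0)=2Y(r_0)\big(F(r_0)-1\big).
\]
If $r_0=0$, then $Y$ and $Z_\kappa$ both have the form $cr^2+dr^4+O(r^6)$, with
the same $c$. Inserting this in \eqref{ode} gives $d=-c(2c+m_0)/5$, where $m_0=1$
for $Y$ and $m_0=F(0)$ for $Z_\kappa$. Hence
\[
\delta(r)=\tfrac c5\big(F(0)-1\big)r^4+O(r^6).
\]
In both cases the claim follows from the sign of $\delta$.
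\end{proof}

\begin{lem}\label{LK}
The function $K$ is nondecreasing.
\end{lem}

\begin{proof}
Suppose that $K(a)>K(b)$ with $a<b$. Let $r_2$ minimize $K$ on $[a,R)$, which is
possible since $K\to\infty$ at $R$. Let $r_1$ maximize $K$ on $[0,r_2]$. Then
$K(r_1)\ge K(a)>K(r_2)$, so $r_2>a$ and $r_1<r_2$. Thus $r_1$ is a local maximum
and $r_2$ a local minimum, and Lemma~\ref{LF} gives $F(r_1)\le1\le F(r_2)$.

On the other hand, $r_1K(r_1)<r_2K(r_2)$ because $Y$ and $Z$ are increasing.
Since $m$ is positive and decreasing and $K(r_1)>K(r_2)$, we get
$F(r_1)>F(r_2)$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{PQ}}

Take $k$ from \eqref{k}. By Lemma~\ref{LK}, $Y(r)\ge Z(kr)$ for $r<R$. The same
holds for $r\ge R$, where $Y\ge4$. This inequality says that $Q(r)p(kr)$ is
nonincreasing, so
\[
Q(r)\,p(kr)\le54\,Q(0).
\]
Moreover, $0$ is a minimum of $K$, so $1\le F(0)=k^2m(0)<k^2/5$. With \eqref{c}
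and \eqref{k} this yields
\[
Q(0)^2=1+\tfrac{29}{9}k^2<\tfrac{154}{45}k^2<\big(\tfrac{100}{54}\big)^2k^2,
\]
the last step being $154\cdot729=112266<112500=45\cdot2500$. \qed

\begin{cor}\label{CQ}
Let $V=30000/p^2$ and $\mu^2=\frac{29}{54}k^2$. For $r>0$,
\[
3Q(r)^2<k^2V(kr)<\frac{20\mu^2}{(1+\mu^2r^2)^2}\le\frac5{r^2}.
\]
\end{cor}

\begin{proof}
Use Proposition~\ref{PQ}, then $p(kr)\ge54(1+\mu^2r^2)$ and
$30000<20\cdot29\cdot54$, and finally $1+\mu^2r^2\ge2\mu r$.
\end{proof}

\section{The operator $L_+$}\label{S4}

\begin{thm}\label{T+}
If $\psi\ne0$ solves \eqref{ev} for $L_+$, then $\la=0$ and $\psi$ is a linear
combination of $\partial_1Q,\partial_2Q,\partial_3Q$. In particular, on radial
functions $L_+$ has no eigenvalue or resonance in $[0,1]$.
\end{thm}

We separate variables for both operators at once, writing $\gamma=3$ for $L_+$
and $\gamma=1$ for $L_-$. A solution $\psi$ of \eqref{ev} is smooth by elliptic
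regularity, and we may take it real. For a real spherical harmonic $\mathcal Y$
of degree $\ell$, the \emph{component}
$u(r)=r\int_{S^2}\psi(r\theta)\mathcal Y(\theta)\,d\theta$ is smooth on
$[0,\infty)$ and satisfies
\begin{equation}\label{u}
u''=\Big(\frac{\ell(\ell+1)}{r^2}+1-\la-\gamma Q^2\Big)u,\qquad u(0)=0,\qquad
\int_0^\infty\frac{u^2\,dr}{(1+r)^2}<\infty .
\end{equation}
The theorem will follow from the next statement.

\begin{prop}\label{Pnode}
Let $\la\le1$, $\gamma\in\{1,3\}$, and let $u\in C^2([0,\infty))$ be a nontrivial
real solution of \eqref{u}. Then {\rm(i)} $\ell(\ell+1)<\frac53\gamma$, so that
$\ell\le1$, and {\rm(ii)} $u$ has no zero in $(0,\infty)$.
\end{prop}

\subsection{Proofs}

\subsubsection{The test functions}

\begin{lem}\label{LU}
For $\ell=0,1$ there is $U\in C^\infty([0,\infty))$ such that $U(0)=0$, $U$ has
exactly one positive zero $r_*$, $r^\ell U$ has a finite nonzero limit at
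infinity, and
\begin{equation}\label{super}
U\Big(-U''+\frac{\ell(\ell+1)}{r^2}U-3Q^2U\Big)>0\qquad\forall\,r\ne0,r_* .
\end{equation}
\end{lem}

\begin{proof}
Let $\ell=0$. With $t=r^2$, set
\[
G=(t+2)^{-2}(t+27)^{-1/2},\qquad g=(t+2)^{-3}(t+27)^{-5/2},\qquad
h=47-33t-2t^2 .
\]
Differentiation (see \S\ref{A2}) gives
\begin{equation}\label{AB}
\begin{aligned}
(-\Delta-V)(hG)&=Ag, &\qquad A&=2454-1569t+203t^2-12t^3,\\
(-\Delta-V)\,G&=-Bg, & B&=6090+735t+20t^2 .
\end{aligned}
\end{equation}
The cubic $A$ is strictly decreasing, since $203^2<36\cdot1569$. As $A(2)=32$, it
is positive on $[0,2]$. The polynomial $A+hB$ is positive at $t=0$, and negative
at $t=2$ because $h(2)=-27$. Let $t_0\in(0,2)$ be a root of it, and put
\[
s=-h(t_0)=A(t_0)/B(t_0)>0,\qquad v=(h+s)G .
\]
Then $(-\Delta-V)v=(A-sB)g$. The polynomials $h+s$ and $A-sB$ are strictly
decreasing for $t\ge0$, and both vanish at $t_0$, so they have the same sign.
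Therefore $v\,(-\Delta-V)v\ge0$. Regard $v$ as a function of $r$ and set
$U(r)=r\,v(kr)$. Then $U\to-2/k$ at infinity, and
\[
U\big(-U''-k^2V(kr)U\big)\ge0 .
\]
Corollary~\ref{CQ} now gives \eqref{super}.

For $\ell=1$, the function $\phi=r^2(1-r^2)(1+r^2)^{-5/2}$ solves
\begin{equation}\label{phi}
-\phi''+2r^{-2}\phi=35(1+r^2)^{-2}\phi ;
\end{equation}
it is the classical solution obtained from a spherical harmonic on $S^3$ by
stereographic projection (see \S\ref{A3} for a direct check). Take
$U(r)=\phi(\mu r)$ and use Corollary~\ref{CQ} with $20<35$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{Pnode}}

Call a component $(a,b)$ of $\{r>0:u(r)\ne0\}$ a nodal interval. Then $u(a)=0$,
and also $u(b)=0$ if $b<\infty$.

(i) If $\ell(\ell+1)\ge\frac53\gamma$, the coefficient in \eqref{u} is positive by
Corollary~\ref{CQ}. On a nodal interval $|u|$ is then positive and convex, and it
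vanishes at $a$. So $b=\infty$ and $|u|$ grows at least linearly, contrary
to~\eqref{u}.

(ii) Take $U$ and $r_*$ from Lemma~\ref{LU}, and suppose that $u(\rho)=0$ with
$\rho>0$. Choose a nodal interval $(a,b)$ inside $(0,\rho)$ if $\rho\le r_*$, and
inside $(\rho,\infty)$ otherwise. Then $U$ has no zero in $(a,b)$. Changing signs
if necessary, we may assume $u,U>0$ there. Since $\la\le1$ and $\gamma\le3$, the
Wronskian $W=u'U-uU'$ satisfies
\[
W'\ge u\Big(-U''+\frac{\ell(\ell+1)}{r^2}U-3Q^2U\Big)>0\quad\text{on }(a,b),
\qquad W(a)=u'(a)U(a)\ge0 .
\]
If $b<\infty$, this contradicts $W(b)=u'(b)U(b)\le0$. If $b=\infty$, then
$(u/U)'=W/U^2\gtrsim r^{2\ell}$ for large $r$. Hence $u\gtrsim r^{\ell+1}$,
contrary to \eqref{u}. \qed

\subsubsection{End of the proof of Theorem~\ref{T+}}

By Proposition~\ref{Pnode}, only components with $\ell\le1$ occur, and each
nonzero one has a fixed sign. Since $\psi$ is tempered and $Q$ is a Schwartz
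function, we may pair \eqref{ev} with $Q$ and $\partial_jQ$. By \eqref{exact},
\[
\la\int\psi\,Q\,dx=-2\int\psi\,Q^3\,dx,\qquad \la\int\psi\,\partial_jQ\,dx=0 .
\]
If the radial component were nonzero, the first two integrals would be nonzero
and of the same sign. This is impossible for $\la\ge0$, which proves the radial
assertion.

Let $u_j$ be the component for $\mathcal Y=\theta_j$; at least one $u_j$ is
nonzero. For such $j$ we have
$\int\psi\,\partial_jQ\,dx=\int_0^\infty u_j\,rQ'\,dr\ne0$, so $\la=0$. Then each
$u_j$ solves the same equation as $rQ'$. Their Wronskian is constant and vanishes
at $0$, so $u_j$ is a multiple of $rQ'$. \qed

\section{The operator $L_-$}\label{S5}

\begin{thm}\label{T-}
If $\psi\ne0$ solves \eqref{ev} for $L_-$, then $\la=0$ and $\psi$ is a multiple
of $Q$. In particular, $L_-$ has no eigenvalue or resonance in $(0,1]$.
\end{thm}

\begin{proof}
We may take $\psi$ real. By Proposition~\ref{Pnode} with $\gamma=1$, it is radial
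and of fixed sign. Hence $\int\psi\,Q\,dx\ne0$. But $L_-Q=0$ gives
$\la\int\psi\,Q\,dx=0$, so $\la=0$. Then $r\psi$ and $rQ$ solve the same equation
and vanish at $0$, so they are proportional.
\end{proof}

\section{Appendix: Details of the calculations}

On functions of $t=r^2$ one has $\Delta=4t\partial_t^2+6\partial_t$. Also
$p=t^2+29t+54$ and $p_t=2t+29$.

\subsection{Formulas \eqref{m} and \eqref{dm}}\label{A1}

We have
\[
N=p\,(20t+174)-8t(2t+29)^2=9396-602t-174t^2-12t^3 .
\]
Then $m=-N_t/(2pp_t)$ and $pp_t=2t^3+87t^2+949t+1566$ give \eqref{m}. In the
quotient rule for $dm/dt$, the numerator is
\begin{multline*}
(72t^4+3480t^3+49302t^2+221502t+272484)\\
-(108t^4+4176t^3+49164t^2+217500t+285649),
\end{multline*}
which equals \eqref{dm}.

\subsection{Formulas \eqref{AB}}\label{A2}

With $\omega=5t+110$ we have $G_t/G=-\omega/(2p)$. Hence
\[
p^2\,\frac{\Delta G}{G}=t\omega^2+2t\omega p_t-(10t+3\omega)p
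=20t^3+775t^2+7560t-17820 .
\]
Adding $p^2V=30000$ gives $(t+2)B$. Since $g=(t+2)G/p^2$, this is the second
formula. Next, $\Delta(hG)=G\Delta h+8th_tG_t+h\Delta G$, with
$\Delta h=-40t-198$ and $h_t=-4t-33$. So $g^{-1}(-\Delta-V)(hG)$ is the sum of
\begin{align*}
-(t+2)(t+27)^2\Delta h&=40t^4+2438t^3+44568t^2+224046t+288684,\\
4t\omega(t+27)h_t&=-80t^4-4580t^3-79860t^2-392040t,\\
-Bh&=40t^4+2130t^3+35495t^2+166425t-286230,
\end{align*}
and this sum is $A$.

\subsection{Formula \eqref{phi}}\label{A3}

Let $z=(1+r^2)^{-1}$, so that $\phi=r^2(2z^{5/2}-z^{3/2})$. Apply
\[
(-\partial_r^2+2r^{-2})(r^2z^\alpha)
=r^2\big(4\alpha(\alpha+1)z^{\alpha+2}-2\alpha(2\alpha-3)z^{\alpha+1}\big)
\]
with $\alpha=\frac52$ and $\alpha=\frac32$. The result is
$r^2(70z^{9/2}-35z^{7/2})=35z^2\phi$.

\end{document}
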